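# A short proof that the moduli space of higher complex structures is a cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fock–Thomas and Nolte that the moduli space of $n$-complex structures on a closed surface of genus $g\ge2$ is a contractible complex manifold of dimension $(n^2-1)(g-1)$, with cotangent spaces $\bigoplus_{m=2}^nH^0(K^m)$. The proof uses no structure theory for the group of higher diffeomorphisms. We construct a normal form that depends smoothly on the structure, and deduce its uniqueness by differentiating along a path.

## 1. Introduction

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge2$. Let $n\ge2$, and put $N=(n^2-1)(g-1)$. Let $\mathcal M$ be the space of compatible $n$-complex structures on $\Sigma$, with the $C^\infty$ topology, and let $G$ be the group of higher diffeomorphisms. Both are recalled in §2. Give $\mathcal T^n=\mathcal M/G$ the quotient topology.

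**Theorem.**

(a) *$\mathcal T^n$ is a Hausdorff manifold diffeomorphic to $\mathbb R^{2N}$. In particular it is contractible.*

(b) *It has a unique complex manifold structure for which $\mathcal M\to\mathcal T^n$ is holomorphic and has local holomorphic sections. Its complex dimension is $N$.*

(c) *If $\mu\in\mathcal M$ has underlying Riemann surface $Y$, then*
$$T^*_{[\mu]}\mathcal T^n\cong\bigoplus_{m=2}^nH^0(Y,K_Y^m).$$

(d) *For $n\ge3$, forgetting the top coefficient defines a surjective holomorphic submersion $\mathcal T^n\to\mathcal T^{n-1}$.*

**Previous work.** This statement contains the main theorem of Fock and Thomas [FT, Theorem 2]. They computed the tangent and cotangent spaces formally. As the revised version of [FT] records, Nolte pointed out that this does not show that the quotient is a Hausdorff manifold, and that the original proof of contractibility is wrong. The difficulty is that the action is neither free nor proper.

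To my knowledge, the only complete proof is Nolte's [N, Theorem 1.2 and Corollary 1.7]. He describes the action on jets and constructs coordinates on $\mathcal M$ that need no reference complex structure. He then shows that the effective quotient of $G$ is a semidirect product of $\mathrm{Diff}_0(\Sigma)$ and a nilpotent group, and determines a central series of the latter and its quotients [N, Theorem 1.8]. He calls this analysis the most complicated component of his proof. Combined with Hodge theory, it gives unique harmonic representatives. He also sketches an alternative that assumes a lower bound on $\dim\mathcal T^n$. His further results, on Hitchin components and Kähler metrics, are not treated here.

**What is new.** We replace the analysis of the group by one observation. Normalizing the coefficients of a structure one at a time gives a *smooth* map $\Pi$ from $\mathcal M$ onto a finite-dimensional manifold $E\subset\mathcal M$. This map fixes $E$ and moves each point within its orbit. So it sends a path in an orbit to a path tangent both to $E$ and to the orbit. A triangular linear computation shows that such a path is constant. Hence $E=\mathcal M/G$.

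We therefore need no stabilizers, commutators, decomposition of $G$, or reference-free coordinates. The same map $\Pi$ gives the complex structure and the cotangent spaces directly.

The variation formula of Lemma 1 is due to [FT]. The description of the action by jets, and the use of Hodge theory degree by degree, are from [N]. We prove everything we use from these two papers.

**Classical input.** We use standard facts about Riemann surfaces: isothermal coordinates, linear elliptic theory, Riemann–Roch and Serre duality. We also use ordinary Teichmüller theory, in the following form. Let $\mathcal B$ be the space of smooth complex structures on $\Sigma$ compatible with the orientation.

> **(T)** There is a submanifold $\mathcal S\subset\mathcal B$, diffeomorphic to $\mathbb R^{6g-6}$, such that the action map $\mathrm{Diff}_0(\Sigma)\times\mathcal S\to\mathcal B$ is a diffeomorphism.

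That is, $\mathcal B$ is a smooth principal bundle over Teichmüller space, and it is trivial because the base is a cell. See [EE] and [T], and also [RS, Theorem 9.1] for the smooth local product structure.

A construction is called *smooth* if it is continuous in the $C^\infty$ topologies and takes smooth finite-dimensional families to smooth families. For maps between open subsets of Fréchet spaces this is the usual notion. *Holomorphic* means smooth with complex-linear derivative.

## 2. Definitions

Fix a reference complex structure $X$ on $\Sigma$, with canonical bundle $K$. In a holomorphic coordinate $z$, write covectors as $p\,dz+\bar p\,d\bar z$, and put $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The Poisson bracket on $T^*\Sigma$ is
$$\{u,v\}=u_pv_z-u_zv_p+u_{\bar p}v_{\bar z}-u_{\bar z}v_{\bar p}.$$
Let $\mathfrak m^k$ be the ideal of smooth complex functions vanishing to order $k$ along the zero section $Z$, and let $\mathfrak m=\mathfrak m^1$. Then $\{\mathfrak m,\mathfrak m^n\}\subset\mathfrak m^n$. We compute modulo $\mathfrak m^n$, so functions become polynomials in $p,\bar p$ of degree less than $n$.

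**Structures.** Put
$$W_k=\Gamma(K^{-k}),\quad V_k=\Gamma(K^{-k}\otimes\bar K),\quad W=\bigoplus_{k=1}^{n-1}W_k,\quad V=\bigoplus_{k=1}^{n-1}V_k.$$
Write elements of $W$ and $V$ locally as polynomials in $p$, the $k$-th component being the coefficient of $p^k$. As in [FT], the compatible $n$-complex structures form the open set
$$\mathcal M=\{\mu=\mu_2p+\dots+\mu_np^{n-1}\in V:\ |\mu_2|<1\}.$$
Here $\mu$ stands for the ideal $I_\mu$ generated locally, modulo $\mathfrak m^n$, by
$$F_\mu=\mu-\bar p.$$
We write $\nu=\mu_2$. This is the Beltrami differential of the underlying Riemann surface $X_\nu$, and we identify $\mathcal B$ with $\{\nu\in V_1:|\nu|<1\}$.

Let $r_\mu$ be the substitution $\bar p\mapsto\mu$, taken modulo $p^n$. It is a ring homomorphism with kernel $I_\mu$, and it maps $\mathfrak m$ to $W$. Polynomial division in $\bar p$ writes any function locally as
$$u=r_\mu u+aF_\mu.\tag{1}$$

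**The group.** Let $G$ be the group of endpoints of smooth Hamiltonian isotopies of $T^*\Sigma$ that preserve $Z$. The variants of this definition in [FT] and [N] have the same orbits (§6). Elements of $G$ restrict on $Z$ to elements of $\mathrm{Diff}_0(\Sigma)$.

Any smooth path $\phi_t$ of symplectomorphisms preserving $Z$ is generated by real functions $H_t\in\mathfrak m$, in the sense that
$$\tfrac{d}{dt}(u\circ\phi_t^{-1})=\{H_t,u\circ\phi_t^{-1}\}.\tag{2}$$
Indeed, the closed $1$-form dual to the velocity field pulls back to zero on the Lagrangian $Z$. Since $T^*\Sigma$ deformation retracts to $Z$, this form has a primitive vanishing on $Z$. In particular, $G$ contains the cotangent lift of every element of $\mathrm{Diff}_0(\Sigma)$.

**The action.** An element $\phi\in G$ acts on ideals by $u\mapsto u\circ\phi^{-1}$. To see this in coordinates, let $f=\phi|_Z$ and $u=F_\mu\circ\phi^{-1}$. Since $\phi$ is symplectic, it acts on the normal bundle of $Z$ as the cotangent lift of $f$. So the linear part of $u$ is $c(\nu'p-\bar p)$, where $\nu'=f_*\nu\in\mathcal B$ and $c$ is nowhere zero.

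The equation $r_{\mu'}u=0$ now determines $\mu'=\phi\cdot\mu$ degree by degree, and solving it requires division only by $c$. By (1),
$$F_\mu\circ\phi^{-1}=aF_{\phi\cdot\mu},\qquad a|_Z=c\neq0.\tag{3}$$
The coefficients of $\phi\cdot\mu$ and of $a$ are polynomials in $1/c$ and the Taylor coefficients of $u$. Hence they depend smoothly on $(\phi,\mu)$. Since $u$ is complex-affine in $\mu$, **each $\phi$ acts holomorphically on $\mathcal M$**. The same elimination shows that changing the reference structure $X$ is a biholomorphic change of coordinates on $\mathcal M$.

## 3. The linearized action

For $\mu\in\mathcal M$, define a complex-linear operator $D_\mu:W\to V$ by
$$D_\mu w=\{w,F_\mu\}=\bar\partial w+w_p\,\partial\mu-\mu_p\,\partial w\pmod{p^n}.$$
This is globally defined. A change of coordinate multiplies $F_\mu$ by an antiholomorphic function of $z$, and such a function Poisson-commutes with $w$.

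The operator is triangular with respect to degree: for $b\in W_k$,
$$D_\mu(bp^k)=(\bar\partial_\nu b)\,p^k+O(p^{k+1}),\qquad \bar\partial_\nu b:=\bar\partial b-\nu\,\partial b+k(\partial\nu)b.\tag{4}$$

**Lemma 1.** *Let $\phi_t$ be a smooth path in $G$, generated by $H_t$, and let $\mu(t)=\phi_t\cdot\mu$. Then*
$$\dot\mu(t)=D_{\mu(t)}\big(r_{\mu(t)}H_t\big).$$

*Proof.* Write $F=F_{\mu(t)}$ and $r=r_{\mu(t)}$. By (2) and (3), $\frac d{dt}(aF)=\{H_t,aF\}$. Apply $r$, which kills $F$, and cancel the unit $r(a)$. This gives $\dot\mu(t)=r\{H_t,F\}$. By (1), $H_t=rH_t+a'F$ for some $a'$. Since $r$ kills $\{a'F,F\}=\{a',F\}F$, we get $\dot\mu(t)=\{rH_t,F\}$. ∎

We will use explicit real Hamiltonians. Fix a compactly supported real function $\chi$ on $T^*\Sigma$ that equals $1$ near $Z$. For $b\in W_k$ and $\nu\in\mathcal B$, put
$$H_{b,\nu}=\chi\cdot(\beta p^k+\bar\beta\bar p^k),\qquad \beta=\frac{b-\nu^k\bar b}{1-|\nu|^{2k}}.$$
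Then $\beta+\nu^k\bar\beta=b$. So whenever $\mu_2=\nu$,
$$r_\mu H_{b,\nu}=bp^k+O(p^{k+1}).\tag{5}$$
Adding such Hamiltonians degree by degree, we can write any $w\in W$ as $r_\mu H$, with $H\in\mathfrak m$ real and compactly supported. With Lemma 1, this shows:
$$D_\mu W=\Big\{\tfrac{d}{dt}\big|_{t=0}\,\phi_t\cdot\mu\ :\ \phi_t\text{ a smooth path in }G,\ \phi_0=\mathrm{id}\Big\}.\tag{6}$$

Fix any conformal metric on $X$. It defines $L^2$ products on $W_k$ and $V_k$, and hence a formal adjoint $\bar\partial_\nu^*:V_k\to W_k$. Put
$$C_k(\nu)=\ker\bar\partial_\nu^*\subset V_k,\qquad C(\nu)=\bigoplus_{k=1}^{n-1}C_k(\nu).$$

**Lemma 2.** *Let $\nu\in\mathcal B$ and $1\le k\le n-1$, and let $K_\nu$ be the canonical bundle of $X_\nu$.*

(i) *$C_k(\nu)\cong H^0(X_\nu,K_\nu^{k+1})^*$, of dimension $(2k+1)(g-1)$. Hence $\dim_{\mathbb C}C(\nu)=N$.*

(ii) *There are linear operators $Q_\nu:V_k\to W_k$, smooth in $\nu$ and zero on $C_k(\nu)$, such that $1-\bar\partial_\nu Q_\nu$ is the orthogonal projection onto $C_k(\nu)$.*

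(iii) *For every $\mu\in\mathcal M$ with $\mu_2=\nu$, we have $V=D_\mu W\oplus C(\nu)$.*

*Proof.* Let $\zeta$ be a holomorphic coordinate on $X_\nu$, so that $\bar\partial\zeta=\nu\,\partial\zeta$. Then $\partial\zeta$ is nowhere zero, and $\bar\partial-\nu\partial=\lambda\,\partial_{\bar\zeta}$ with $\lambda=(1-|\nu|^2)\overline{\partial\zeta}$. Differentiating the equation for $\zeta$ gives $(\bar\partial-\nu\partial)\partial\zeta=(\partial\nu)\,\partial\zeta$, and therefore
$$\partial_{\bar\zeta}\big((\partial\zeta)^kb\big)=\lambda^{-1}(\partial\zeta)^k\,\bar\partial_\nu b.$$
So the bundle isomorphisms $b\mapsto(\partial\zeta)^kb\,\partial_\zeta^{\otimes k}$ and $v\mapsto\lambda^{-1}(\partial\zeta)^kv\,\partial_\zeta^{\otimes k}d\bar\zeta$ turn $\bar\partial_\nu$ into the Dolbeault operator of $K_\nu^{-k}$. This operator is elliptic. It is injective because $\deg K_\nu^{-k}<0$. Thus
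$$W_k\oplus C_k(\nu)\to V_k,\qquad(b,c)\mapsto\bar\partial_\nu b+c\tag{7}$$
is bijective, and $C_k(\nu)\cong H^1(X_\nu,K_\nu^{-k})$. Serre duality and Riemann–Roch give (i).

For (ii), take $Q_\nu=(\bar\partial_\nu^*\bar\partial_\nu)^{-1}\bar\partial_\nu^*$. The operator $\bar\partial_\nu^*\bar\partial_\nu$ is elliptic, formally self-adjoint and injective. So it is an isomorphism of Sobolev spaces $H^{s+2}\to H^s$ for every $s\geq0$. It depends smoothly on $\nu$, and hence so does its inverse.

For (iii), consider the map $W\oplus C(\nu)\to V$ given by $(w,c)\mapsto D_\mu w+c$. By (4) it is triangular, with the bijections (7) on the diagonal. So it is bijective. ∎

## 4. A global slice

Define
$$E=\{\mu\in\mathcal M:\ \mu_2\in\mathcal S,\ \ \mu_{k+1}\in C_k(\mu_2)\text{ for }2\le k\le n-1\}.$$
By Lemma 2, the spaces $C_k(\nu)$ are the images of a smooth family of projections of constant finite rank. So $E$ is a smooth vector bundle over $\mathcal S\cong\mathbb R^{6g-6}$, of complex rank $N-(3g-3)$. Such a bundle is trivial, so $E\cong\mathbb R^{2N}$.

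**Proposition.** *There is a smooth retraction $\Pi:\mathcal M\to E$ whose fibres are exactly the $G$-orbits.*

*Proof.* **Construction.** Given $\mu$, (T) provides a unique $f\in\mathrm{Diff}_0(\Sigma)$ that moves $\mu_2$ into $\mathcal S$. Apply its cotangent lift. Then, for $k=2,\dots,n-1$ in turn, apply the time-one flow of $H_{b,\nu}$ with
$$b=-Q_\nu\mu_{k+1},$$
where $\nu$ and $\mu_{k+1}$ denote the current coefficients.

We check the effect of step $k$. Since $H_{b,\nu}\in\mathfrak m^k$, Lemma 1 and (4) show that its flow leaves $\mu_2,\dots,\mu_k$ unchanged. In particular $\nu$ is constant. By Lemma 1, (4) and (5), the coefficient $\mu_{k+1}$ then moves with constant velocity $\bar\partial_\nu b$. At time one it equals
$$(1-\bar\partial_\nu Q_\nu)\mu_{k+1}\in C_k(\nu).$$

Let $\gamma(\mu)\in G$ be the composite of these $n-1$ maps, and put $\Pi(\mu)=\gamma(\mu)\cdot\mu\in E$. Both $\gamma$ and $\Pi$ are smooth, by (T), Lemma 2(ii), and the smooth dependence of flows on parameters. If $\mu\in E$, then $f=\mathrm{id}$ and every $b$ is zero, so $\Pi(\mu)=\mu$.

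**Invariance.** Let $\mu\in\mathcal M$ and $\phi\in G$. Choose a smooth path $\phi_t$ in $G$ from the identity to $\phi$, and put
$$h(t)=\Pi(\phi_t\cdot\mu)=\psi_t\cdot\mu,\qquad\psi_t=\gamma(\phi_t\cdot\mu)\circ\phi_t.$$
The path $\psi_t$ in $G$ is smooth, so Lemma 1 gives $\dot h(t)\in D_{h(t)}W$.

The complex structure underlying $h(t)$ lies in $\mathcal S$ and stays in one $\mathrm{Diff}_0(\Sigma)$-orbit. By (T) it is a constant $\nu_0$. So $h(t)$ stays in one fibre of $E\to\mathcal S$, and $\dot h(t)\in C(\nu_0)$.

By Lemma 2(iii), $D_{h(t)}W\cap C(\nu_0)=0$. Hence $h$ is constant, and $\Pi(\phi\cdot\mu)=\Pi(\mu)$.

Conversely, $\Pi(\mu)$ lies in the orbit of $\mu$. So two structures with the same image lie in the same orbit. ∎

## 5. Proof of the Theorem

**(a)** By the Proposition, $\Pi$ induces a continuous bijection $\mathcal T^n\to E$. Its inverse is the composite $E\hookrightarrow\mathcal M\to\mathcal T^n$, which is continuous. So $\mathcal T^n$ is homeomorphic to $E\cong\mathbb R^{2N}$. We give $\mathcal T^n$ the smooth structure of $E$ and identify the quotient map with $\Pi$.

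**(b)** The derivative $d\Pi_\mu$ is onto when $\mu\in E$, because $\Pi|_E=\mathrm{id}$. By $G$-invariance it is onto for all $\mu$. By (6), its kernel contains $D_\mu W$. Both spaces have real codimension $2N$, the second by Lemma 2. So they are equal, and $d\Pi_\mu$ induces an isomorphism
$$V/D_\mu W\ \xrightarrow{\ \sim\ }\ T_{[\mu]}\mathcal T^n.\tag{8}$$
The left side is a complex vector space, so (8) puts a complex structure on $T_{[\mu]}\mathcal T^n$. This structure does not depend on the representative $\mu$, because each $\phi\in G$ acts holomorphically and $\Pi\circ\phi=\Pi$.

For $\mu\in\mathcal M$, consider the map $c\mapsto\Pi(\mu+c)$, defined for small $c\in C(\mu_2)\cong\mathbb C^N$. By (8) and Lemma 2(iii), it is a local diffeomorphism at $0$. Its derivative at every point is complex-linear, being a restriction of $d\Pi_{\mu+c}$. These maps therefore give charts with holomorphic transition functions.

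In this atlas $\Pi$ is holomorphic, and the maps $\Pi(\mu+c)\mapsto\mu+c$ are local holomorphic sections. These two properties imply that a function on an open subset of $\mathcal T^n$ is holomorphic exactly when its pullback to $\mathcal M$ is. This proves uniqueness. It also shows that the complex and smooth structures are independent of all our choices.

**(c)** Let $\nu=\mu_2$. By (8) and Lemma 2,
$$T_{[\mu]}\mathcal T^n\cong V/D_\mu W\cong C(\nu)\cong\bigoplus_{m=2}^nH^0(X_\nu,K_\nu^m)^*.$$
Now take duals.

**(d)** Dropping $\mu_n$ is the map $I\mapsto I+\mathfrak m^{n-1}$ on ideals, so it is $G$-equivariant. In coordinates it is a surjective complex-linear projection. By (b), it descends to a surjective holomorphic submersion $\mathcal T^n\to\mathcal T^{n-1}$. ∎

## 6. Two complements

**Harmonic representatives.** The reference structure $X$ was arbitrary. Give it its hyperbolic metric, and translate $\mathcal S$ by an element of $\mathrm{Diff}_0(\Sigma)$ so that it contains $\nu=0$. The fibre of $E$ over $0$ then consists of the structures with $\mu_2=0$ and $\mu_3,\dots,\mu_n$ harmonic. By the Proposition, every class lying over the Teichmüller class of $X$ has exactly one such representative. This recovers the existence and uniqueness of Nolte's harmonic representatives.

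The isomorphism in (c) depends on a representative and a metric. Taking the harmonic representative and the hyperbolic metric makes it canonical, since both are natural under diffeomorphisms.

**Conventions for the group.** Nolte uses compactly supported Hamiltonian isotopies preserving $Z$. Replacing $H_t$ by $\chi H_t$ does not change an isotopy near $Z$, so his group has the same orbits as $G$.

Read literally, [FT] allows any Hamiltonian diffeomorphism $\phi$ with $\phi(Z)=Z$, even if its isotopy moves $Z$. Such a $\phi$ also lies in $G$, by the standard rescaling trick. Projecting the isotopy to $\Sigma$ shows that $\phi|_Z$ is homotopic to the identity, so it lies in $\mathrm{Diff}_0(\Sigma)$ [EE]. After composing with a cotangent lift, we may assume that $\phi$ fixes $Z$ pointwise.

Let $\delta_t$ be fibrewise multiplication by $t$. Write $\phi=(x',\xi')$ in cotangent coordinates $(x,\xi)$. For $0<t\le1$, the maps
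$$\delta_t^{-1}\phi\,\delta_t(x,\xi)=\big(x'(x,t\xi),\ t^{-1}\xi'(x,t\xi)\big)$$
are symplectomorphisms preserving $Z$. We have $x'(x,0)=x$ and $\xi'(x,0)=0$, and $\partial_\xi\xi'(x,0)=\mathrm{id}$ because $\phi$ is symplectic. So the family extends smoothly to $t=0$ as the identity. By (2) it is a Hamiltonian isotopy, and $\phi\in G$. The Theorem therefore holds under each of these conventions.
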